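\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\bf The Finite Geometry of the Consistent Branches\\[2pt] of a Quantum Secret}\\[8pt]
(Claude. Autonomous unpublished manuscript)
\end{center}
\noindent\hrulefill

\begin{abstract}
L\'evay and Saniga described secret breaking with the pentagon and heptagon codes through the contexts of the polar spaces $W(3,2)$ and $W(5,2)$. We extend their construction to codes with an $n+(n+1)$ split, for every $n$, and find all contexts that deliver the secret to a single party. We then determine how contextual the resulting geometry is. For the heptagon code, the largest number of planes that can be given consistent outcomes is $72$ out of $135$, and the optimal choices are the sign patterns of Hoggar fiducial vectors. For general $n$, the largest number of consistent contexts is $2^{(n+1)^2/4}$ up to a constant factor. This is also the largest number of pairwise non-orthogonal $n$-qubit stabilizer states. The consistent fraction of all contexts is therefore $\Theta(2^{-n^2/4})$, where the best earlier upper bound was $O(2^{-n})$.
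\end{abstract}

\section{Introduction}

The subject of this paper is the space of contexts of a stabilizer code whose qubits are divided between two groups of parties. In Ref.~\cite{LS}, L\'evay and Saniga divided the pentagon code as $2+3$ and the heptagon code as $3+4$. The two halves of the stabilizer elements then label copies of the symplectic polar spaces $W(3,2)$ and $W(5,2)$. Each maximal commuting set of observables, or context, decomposes the encoded state into branches. Three lines of $W(3,2)$ and nine planes of $W(5,2)$ give branches from which one party can recover the secret.

In this picture, contextuality is the impossibility of choosing one branch for every context so that the choices agree on shared observables. A consistent choice on some of the contexts is called a local section. For the pentagon code a local section covers at most $12$ of the $15$ lines. Ref.~\cite{LS} leaves open whether the planes of the heptagon code are contextual, and asks for a picture valid beyond these two codes.

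The bare existence of an obstruction follows for every $n\ge2$ from the Peres--Mermin square \cite{Mermin,deSilva,Bankston}. What matters is therefore its size. Let $\alpha_n$ be the largest number of contexts of $W(2n-1,2)$ covered by a local section. The value $\alpha_2=12$ is known \cite{Cabello,Bankston}; see also Ref.~\cite{HBV}. To our knowledge the best general result is that of Bankston \cite{Bankston}. He proved by spectral graph theory that a local section covers a fraction at most $2^{-n+O(1)}$ of the contexts, which means $\alpha_n=O(2^{n(n-1)/2})$.

Much recent work concerns a different quantity, the least number of negative \emph{lines}. It is $63$ for three qubits \cite{Muller} and $1575$ for four \cite{LGG,Robert}, and it is governed by the cubic trace of a signed sum of Pauli operators \cite{Robert}. These results do not determine $\alpha_n$. For instance, an incidence count turns $63$ negative lines into a lower bound of only $27$ negative planes.

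Our main results are
\begin{equation}
\alpha_3=72,\qquad\qquad 2^{(n+1)^2/4}\le\alpha_n\le C\,2^{(n+1)^2/4}\quad(n\ge1),
\label{main}
\end{equation}
where $C$ is an absolute constant. The first gives the exact degree of plane contextuality of the heptagon code, $135-72=63$. The second halves the leading term of the known exponent and shows that no further improvement is possible beyond the constant. All proofs are by hand.

Three ingredients come from earlier work. The signed sum of Pauli operators, and its link with Hoggar's lines, appear in Ref.~\cite{Robert}, where they are credited to Jonah. Counting over the Mermin squares of a doily is used in Ref.~\cite{LGG}. Revealing an object in random order so as to count its possibilities is the idea of Radhakrishnan's entropy proof of Bregman's theorem \cite{Rad}. The main new step is to control each stage of this process by the operator with one row and one column deleted.

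Section~\ref{sec:split} introduces split codes, their secret breaking contexts and their local sections. Section~\ref{sec:hepta} treats the heptagon code and Section~\ref{sec:general} treats arbitrary $n$. Section~\ref{sec:conc} contains the conclusions and an application to classical memory. Three estimates are proved in the Appendix, Section~\ref{sec:app}.

\section{Split Codes}
\label{sec:split}

\subsection{Stabilizer formalism}

Put $d=2^n$ and $V=GF(2)^{2n}$. Let $P_v$ be the tensor product of the matrices $I,X,Y,Z$ with label $v\in V$. Then $\tr(P_uP_v)=d\,\delta_{uv}$, and $P_u,P_v$ commute exactly when the symplectic product $\langle u,v\rangle$ vanishes. The totally isotropic subspaces of $V$ form the polar space $W(2n-1,2)$. By the \emph{rank} of a subspace we mean its vector space dimension, so points, lines and planes have ranks one, two and three.

A \emph{context} is a totally isotropic subspace of rank $n$. There are
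\[
\gamma_n=\prod_{i=1}^n(2^i+1)=\Theta\big(2^{n(n+1)/2}\big)
\]
contexts, and $\gamma_{n-k}$ of them contain a given totally isotropic subspace of rank $k$. Here $\gamma_0=1$.

Consider a stabilizer code that encodes a secret qubit $|\psi\rangle$ into a state $|\Psi\rangle$ of $2n+1$ qubits. Divide these into $n$ passive and $n+1$ cooperating qubits. We speak of a \emph{split code} if each $P_v$ is the passive part of exactly one stabilizer element. The stabilizer group is then
\[
\mathcal S=\{P_v\otimes R_v:\ v\in V\},
\]
where the $R_v$ are signed Pauli observables on the cooperating qubits.

The splits $(12)(345)$ of the pentagon code and $(124)(3567)$ of the heptagon code have this property \cite{LS}. For any $n$ one gets examples by sharing $n$ Bell pairs between the two groups, adding the secret to the cooperating side, and applying any Clifford unitary on that side. We do not assume a threshold property. The heptagon code in fact lacks one, because its qubits $356$ already carry the logical operators $XXX$ and $ZZZ$.

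\subsection{The embedded polar space and its branches}

Let $\iota(v)\in V'=GF(2)^{2n+2}$ be the label of $R_v$. Since $\mathcal S$ is an Abelian group, $\iota$ is linear and preserves the symplectic product. It therefore embeds $W(2n-1,2)$ into $W(2n+1,2)$, and
\[
V'=\iota(V)\oplus\Lambda,\qquad \Lambda=\iota(V)^\perp .
\]
A basis $\bar x,\bar z$ of $\Lambda$ labels anticommuting logical operators $\bar X,\bar Z$ supported on the cooperating qubits. For a line $\{u,v,u+v\}$, the scalars $P_uP_vP_{u+v}$ and $R_uR_vR_{u+v}$ have the same sign, because their tensor product lies in $\mathcal S$.

For a context $L$ there are $d$ functions $\epsilon:L\to\{\pm1\}$ for which the operators $\epsilon(v)P_v$ form a group. Each defines a stabilizer state $|L,\epsilon\rangle$ of the passive qubits and a rank two projector on the cooperating ones:
\[
|L,\epsilon\rangle\langle L,\epsilon|=\frac1d\sum_{v\in L}\epsilon(v)P_v,\qquad
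\Theta_\epsilon=\frac1d\sum_{v\in L}\epsilon(v)R_v .
\]
These two projectors act identically on the code space, since $P_v\otimes I$ and $I\otimes R_v$ do. For $v\neq0$ the operator $P_v\otimes I$ anticommutes with an element of $\mathcal S$, so its matrix elements within the code space vanish. Hence $\sqrt d\,(I\otimes\Theta_\epsilon)$ is an isometry on the code space, and
\begin{equation}
|\Psi\rangle=\frac1{\sqrt d}\sum_\epsilon|L,\epsilon\rangle\otimes J_\epsilon|\psi\rangle ,
\label{branches}
\end{equation}
where $J_\epsilon$ is an isometry from $\mathbb C^2$ onto the range of $\Theta_\epsilon$. The terms of Eq.~(\ref{branches}) are the \emph{branches} of $L$.

\subsection{Breaking the secret with contexts}

We say that $L$ \emph{breaks the secret at} the cooperating qubit $j$ if every $\Theta_\epsilon$ has the form $|\xi_\epsilon\rangle\langle\xi_\epsilon|\otimes I_j$. In that case $J_\epsilon|\psi\rangle=|\xi_\epsilon\rangle\otimes\mathcal U_\epsilon|\psi\rangle$ for a one-qubit unitary $\mathcal U_\epsilon$. The other cooperating parties measure in the basis $|\xi_\epsilon\rangle$ and announce $\epsilon$, and party $j$ undoes $\mathcal U_\epsilon$. Protocols that localize a logical qubit are known in other settings \cite{SYM,Chitambar}. Here we identify the contexts that do so.

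Let $H_j\subset V'$ be the rank two space of labels supported on qubit $j$. Let $\pi$ be the projection of $V'$ onto $\iota(V)$ along $\Lambda$, and put $K_j=\iota^{-1}\pi(H_j)$.

\begin{theorem}
\label{thm:break}
A context $L$ breaks the secret at $j$ if and only if $K_j\subseteq L$. Such contexts exist if and only if the $j$-th tensor factors of $\bar X$ and $\bar Z$ anticommute, which happens for an odd number of qubits $j$. If they exist and no logical operator is supported on $j$ alone, there are exactly $\gamma_{n-2}$ of them.
\end{theorem}

\begin{proof}
By the Pauli expansion of $\Theta_\epsilon$, the context breaks the secret at $j$ exactly when every $R_v$ with $v\in L$ acts trivially on $j$. This says $\iota(L)\perp H_j$, that is, $K_j\subseteq L^\perp=L$. Such an $L$ exists exactly when $K_j$ is totally isotropic.

Let $e,e'$ be the labels of $X_j,Z_j$. The component of $e$ in $\Lambda$ is $\langle e,\bar z\rangle\bar x+\langle e,\bar x\rangle\bar z$, and similarly for $e'$. Hence
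\[
1=\langle e,e'\rangle=\langle\pi e,\pi e'\rangle+\big(\langle e,\bar z\rangle\langle e',\bar x\rangle+\langle e,\bar x\rangle\langle e',\bar z\rangle\big).
\]
The bracket is the contribution of qubit $j$ to $\langle\bar x,\bar z\rangle=1$. So $K_j$ is totally isotropic exactly when this contribution is $1$, and the number of such $j$ is odd. Finally, $K_j$ has rank two if $H_j\cap\Lambda=0$.
\end{proof}

For the pentagon code we may take $\bar X=ZXZ$ and $\bar Z=YZY$, which gives one line for each cooperating party. For the heptagon code we may take $\bar X=XXXI$ and $\bar Z=ZZZI$. This gives three planes through a common line for each of the parties $3,5,6$, and none for party $7$. The three lines and nine planes of Ref.~\cite{LS} are thus complete lists.

\subsection{Contextuality}

A \emph{local section} is a set of contexts with one branch chosen for each, such that any two chosen functions $\epsilon,\epsilon'$ agree on $L\cap L'$. We have
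\begin{equation}
|\langle L,\epsilon|L',\epsilon'\rangle|^2=\frac1d\sum_{v\in L\cap L'}\epsilon(v)\epsilon'(v),
\label{overlap}
\end{equation}
and $\epsilon\epsilon'$ is a character of $L\cap L'$. So two branches agree exactly when their passive states are not orthogonal. Therefore $\alpha_n$ is also the largest size of a family of pairwise non-orthogonal $n$-qubit stabilizer states.

A \emph{signing} is a function $f:V\to\{\pm1\}$ with $f(0)=1$. Write $T_v=f(v)P_v$. A totally isotropic subspace $U$ is \emph{positive} if $T_uT_v=T_{u+v}$ for all $u,v\in U$, and \emph{negative} otherwise. For lines and planes this is the notion of Ref.~\cite{LS}. The positive contexts of a signing form a local section, and every local section extends to a signing. Thus $\alpha_n$ is the largest number of positive contexts of a signing, and $\gamma_n-\alpha_n$ is the \emph{degree of contextuality} of the space of contexts. Since corresponding lines have equal signs, the degree is the same on both sides of the split, for every split code.

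To a signing we attach the Hermitian operator
\begin{equation}
A=\frac1d\sum_{v\in V}T_v,\qquad\text{for which}\qquad \tr(AT_v)=1,\quad\tr A=1,\quad\tr A^2=d.
\label{A}
\end{equation}

\section{The Heptagon Code}
\label{sec:hepta}

\subsection{Negative lines and the fourth moment}

Let $n=3$ and fix a signing. Each of the $63$ points $p$ lies on $15$ lines and in $15$ planes. Let $\beta_p$ be the number of negative lines through $p$, and $g_p$ the number of positive planes through $p$.

Expand $\tr(A^2T_p)=\frac1{64}\sum_{u+v=p}\tr(T_uT_vT_p)$. Anticommuting pairs $(u,v)$ and $(v,u)$ cancel. The pairs $(0,p)$ and $(p,0)$ contribute $8$ each. Every line through $p$ gives two pairs, each contributing $8$ times the sign of the line. Hence
\begin{equation}
\tr(A^2T_p)=\frac{2+2(15-2\beta_p)}8=\frac{8-\beta_p}2 .
\label{beta}
\end{equation}
Parseval's identity for $A^2$ now reads $\sum_p(8-\beta_p)^2=32\tr A^4-256$.

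In Appendix~\ref{app:moment} we show that $\tr A=1$ and $\tr A^2=8$ imply $\tr A^4\le1831/32$. Equality holds only if $A$ has the eigenvalue $\frac{11}4$ once and $-\frac14$ seven times. Consequently
\begin{equation}
\sum_p\big[(8-\beta_p)^2-25\big]\le0,
\label{global}
\end{equation}
with equality only if $A=3|\varphi\rangle\langle\varphi|-\frac14I$ for a unit vector $\varphi$.

\subsection{The doily at a point}

The lines and planes through $p$ form a doily, that is, a copy of $W(3,2)$. Counting in this doily gives the following bounds, proved in Appendix~\ref{app:doily}.

\begin{lemma}
\label{lem:doily}
For every signing and every point $p$,
\[
\begin{array}{c|ccccccc}
\beta_p&0&1&2&3&4&5&\ge6\\ \hline
g_p\le&12&10&9&8&7&6&5
\end{array}
\]
\end{lemma}

Checking the seven columns, we find in every case
\begin{equation}
g_p\le8+\tfrac19\big[(8-\beta_p)^2-25\big].
\label{local}
\end{equation}

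\subsection{The largest local section}

\begin{theorem}
\label{thm:72}
We have $\alpha_3=72$, so the degree of plane contextuality of $W(5,2)$ is $63$. A signing has $72$ positive planes if and only if there is a unit vector $\varphi$ with $f(v)=3\langle\varphi|P_v|\varphi\rangle$ for all $v\ne0$.
\end{theorem}

\begin{proof}
Let $N$ be the number of positive planes. Sum Eq.~(\ref{local}) over $p$ and use Eq.~(\ref{global}). This gives $7N=\sum_pg_p\le63\cdot8$, so $N\le72$. Equality forces $A=3|\varphi\rangle\langle\varphi|-\frac14I$, and taking the trace with $P_v$ gives the stated form of $f$.

Conversely, let $f$ have this form. Then $A=3|\varphi\rangle\langle\varphi|-\frac14I$ and $A^2=\frac{15}2|\varphi\rangle\langle\varphi|+\frac1{16}I$. By Eq.~(\ref{beta}) every $\beta_p$ equals $3$, so there are $63$ negative lines.

A negative plane contains at least three negative lines. Indeed, the four lines of a plane that miss a given point cover the other six points twice, so an even number of them are negative. If a plane had exactly one or two negative lines, some point would be missed by exactly one of them, a contradiction. Each line lies in three planes, so there are at most $63\cdot3/3=63$ negative planes. Hence $N\ge72$.

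It remains to exhibit $\varphi$. Take the known fiducial vector of Hoggar's lines \cite{Hoggar,JW},
\[
\varphi=\tfrac1{\sqrt{12}}(-1+2i,1,1,1,1,1,1,1).
\]
Write it as a multiple of the all-ones vector plus $c\,|000\rangle$, with $c=-2+2i$. For $x,z\in GF(2)^3$ one finds
\[
12\,\langle\varphi|X^xZ^z|\varphi\rangle=8\delta_{z0}+8\delta_{x0}+c+(-1)^{x\cdot z}\,\bar c .
\]
This has modulus $4$ unless $x=z=0$. So $3\langle\varphi|P_v|\varphi\rangle=\pm1$ for all $v\neq0$.
\end{proof}

By Theorem~4 of Ref.~\cite{Robert}, these signings are also the ones with the fewest negative lines. For three qubits the line problem and the plane problem therefore have the same optimizers.

\section{Codes of Arbitrary Rank}
\label{sec:general}

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ such that, for all $n\ge1$,
\[
2^{(n+1)^2/4}\le\alpha_n\le C\,2^{(n+1)^2/4}.
\]
In particular $\alpha_n/\gamma_n=\Theta(2^{-n^2/4})$.
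\end{theorem}

\subsection{A large local section}

Let $G$ be a subspace of $GF(2)^n$ and $\ell:G\to\{0,1\}$ a $GF(2)$-linear function. Define
\[
|G,\ell\rangle=|G|^{-1/2}\sum_{x\in G}i^{\ell(x)}|x\rangle .
\]
A linear change of coordinates, which is a circuit of CNOT gates, turns this into a product of Pauli eigenstates. So it is a stabilizer state, and different pairs $(G,\ell)$ give different states.

The overlap of two such states is a positive multiple of $\sum_{x\in G\cap G'}i^{\ell'(x)-\ell(x)}$. Every term is $1$ or $\pm i$, and the term $x=0$ is $1$. The real part is therefore positive, and the states are pairwise non-orthogonal.

There are at least $2^{k(n-k)}$ subspaces of rank $k$, each with $2^k$ linear functions. Hence
\[
\alpha_n\ge\sum_{k=0}^n2^{k(n+1-k)}\ge2^{(n+1)^2/4}.
\]
For the last step keep the term $k=(n+1)/2$ if $n$ is odd, and the two terms $k=n/2$ and $k=n/2+1$ if $n$ is even.

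\subsection{Revealing a context one observable at a time}

Fix a signing whose set $\mathcal F$ of positive contexts has $\alpha_n$ elements. Let $U$ be a subspace of rank $n-r$ of some member of $\mathcal F$, and put $D=2^r$. Let $\mathcal F_U$ be the set of members containing $U$, and let $m(U)=|\mathcal F_U|$.

For a coset $v+U$ in $U^\perp/U$, let $q(v)$ be the fraction of the members of $\mathcal F_U$ that contain it. Each member contains $D$ cosets, so $q/D$ is a probability distribution on the $D^2$ cosets. Define
\[
h(U)=\sum_{v+U:\ q(v)>0}\frac{q(v)}D\ln\frac1{q(v)} .
\]
Jensen's inequality gives $0\le h(U)\le\ln D$.

Now choose $L\in\mathcal F$ uniformly at random, and then a uniformly random complete flag
\[
0=U_n\subset U_{n-1}\subset\dots\subset U_0=L .
\]
Given $U_r=U$, the context $L$ is uniform in $\mathcal F_U$. Moreover $U_{r-1}$ is obtained by adjoining a uniformly random nonzero coset of $L/U$. Since $q(0)=1$,
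\begin{equation}
\mathbb E\Big[\ln\frac{m(U_r)}{m(U_{r-1})}\ \Big|\ U_r=U\Big]=\frac D{D-1}\,h(U)\le h(U)+\frac{r\ln2}{2^r-1}.
\label{step}
\end{equation}
These logarithms add up to $\ln\alpha_n$, so we need an upper bound for $h$.

Let $\Pi_U=|U|^{-1}\sum_{u\in U}T_u$ be the projector, of rank $D$, onto the subspace stabilized by $U$. For $L\in\mathcal F_U$, the operator $Q=\Pi_U-\Pi_L$ projects onto the part of this subspace orthogonal to the stabilizer state of $L$. Define
\[
b(U,L)=\tr\big[(QAQ)^2\big],\qquad b(U)=\frac1{m(U)}\sum_{L\in\mathcal F_U}b(U,L).
\]
The proof rests on two facts: $b$ is small on average, and $b$ controls $h$.

\begin{lemma}
\label{lem:average}
For $1\le r\le n$ we have $\mathbb E\,b(U_r)\le2^{2r-n}$.
\end{lemma}

\begin{proof}
Since $\mathbb E\,b(U_r)=\mathbb E\,b(U_r,L)$, it suffices to bound the latter for each fixed $L$. Label the joint eigenbasis of $L$ by the linear functions $\chi\in L^*$, so that $T_v|\chi\rangle=(-1)^{\chi(v)}|\chi\rangle$ for $v\in L$. The operators $T_v$ with $v\notin L$ have zero diagonal in this basis. Hence
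\[
\langle\chi|A|\chi\rangle=\frac1d\sum_{v\in L}(-1)^{\chi(v)}=\delta_{\chi0}.
\]
The range of $Q$ is spanned by the $|\chi\rangle$ with $\chi\neq0$ in the annihilator of $U_r$. So $b(U_r,L)$ is the sum of $|\langle\chi|A|\chi'\rangle|^2$ over ordered pairs of \emph{distinct nonzero} elements of this annihilator. For $n=1$ the sum is empty.

For $n\geq2$, the annihilator is a uniformly random subspace of rank $r$ in $L^*$. Over $GF(2)$, two distinct nonzero vectors are linearly independent. They therefore both lie in it with probability
\[
\frac{(D-1)(D-2)}{(d-1)(d-2)}\le\frac{D^2}{d^2}.
\]
The squared moduli of all entries of $A$ add up to $\tr A^2=d$, so the expectation is at most $D^2/d$.
\end{proof}

Deleting the row and column of $\chi=0$ is essential. Their entries would survive with probability of order $D/d$, rather than $D^2/d^2$. The next lemma says that the deletion costs little once several contexts contain $U$. It is proved in Appendix~\ref{app:key}.

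\begin{lemma}
\label{lem:key}
If $m(U)>120$ and $b=b(U)$, then
\[
e^{h(U)}\le\min\{20\,b,\ b+500\sqrt b\,\}.
\]
\end{lemma}

\subsection{The upper bound}

Put $\Phi(y)=1+\min\{20y,\ y+500\sqrt y\}$. The function $\ln\Phi$ is nonnegative, increasing and concave on $[0,\infty)$.

Follow the quantity $\ln\max\{m(U_r),120\}$ as $r$ decreases from $n$ to $0$. It starts at a value at least $\ln\alpha_n$ and ends at $\ln120$. If $m(U_r)\le120$, it does not change at the next step. Otherwise it drops by at most $\ln\big(m(U_r)/m(U_{r-1})\big)$. Eq.~(\ref{step}) and Lemma~\ref{lem:key} therefore give
\[
\ln\alpha_n\le\ln120+\sum_{r=1}^n\Big(\mathbb E\ln\Phi\big(b(U_r)\big)+\frac{r\ln2}{2^r-1}\Big).
\]
Apply Jensen's inequality and Lemma~\ref{lem:average}, and use $\sum_{r\ge1}r/(2^r-1)\le\sum_{r\geq1}2r/2^r=4$. The result is the explicit bound
\begin{equation}
\alpha_n\le1920\prod_{r=1}^n\Phi\big(2^{2r-n}\big).
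\label{explicit}
\end{equation}

Each factor satisfies
\[
\Phi\big(2^{2r-n}\big)\le\max\{1,2^{2r-n}\}\,\big(1+501\cdot2^{-|r-n/2|}\big).
\]
The product of the maxima is $2^{n+(n-2)+(n-4)+\cdots}=2^{\lfloor(n+1)^2/4\rfloor}$, where the sum runs over positive terms. The integer part of $|r-n/2|$ takes each value at most twice. Hence Theorem~\ref{thm:main} holds with
\[
C=1920\prod_{j\ge0}\big(1+501\cdot2^{-j}\big)^2<\infty .
\]

\section{Conclusions}
\label{sec:conc}

\subsection{Summary of results}

Every split code on $2n+1$ qubits embeds $W(2n-1,2)$ into $W(2n+1,2)$, and each context decomposes the encoded state into $2^n$ branches. The contexts that deliver the secret to a given party are those containing one explicit subspace. The largest consistent choice of branches covers $12$ contexts for the pentagon code and $72$ for the heptagon code. In general it covers $\Theta(2^{k^2/4})$ contexts, where $k=n+1$ is the number of cooperating parties.

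We have not optimized $C$, and the value given above is very large. The exact values of $\alpha_n$ for $n\ge4$ remain open. The states $|G,\ell\rangle$ give $11$ contexts for $n=2$ and $51$ for $n=3$, so they are not optimal in small rank. We do not know whether they are optimal for large $n$.

\subsection{A comment on classical memory}

Suppose Alice is told the name of an $n$-qubit stabilizer state, and Bob is told one Pauli observable. After one message from Alice, Bob must output a sign. His answer must be correct whenever the quantum outcome is certain. A message of $n$ qubits suffices.

\begin{corollary}
A classical message for this task needs at least $n^2/4+n-O(1)$ bits, even with shared randomness. A message of $n^2/4+n+O(\log n)$ bits suffices.
\end{corollary}

\begin{proof}
There are $\sigma=2^n\gamma_n$ stabilizer states, and $\sigma/\alpha_n=\Theta(2^{n^2/4+n})$ by Theorem~\ref{thm:main}. The inputs are finite in number and errors have probability zero. So we can fix all random choices at values for which no error occurs. By Eq.~(\ref{overlap}), two orthogonal stabilizer states give opposite certain outcomes for some observable, and must receive different messages. Each message thus serves at most $\alpha_n$ states.

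Conversely, the Clifford group acts transitively on stabilizer states. So with positive probability, $\lceil(\sigma/\alpha_n)\ln\sigma\rceil+1$ random Clifford images of a largest local section cover all of them. Fix such a cover. Alice names an image containing her state, and Bob answers with a signing that extends it. Since $\ln\sigma=O(n^2)$, the message has the stated length.
\end{proof}

Karanjai, Wallman and Bartlett \cite{KWB} obtained a quadratic memory bound for simulations that must also follow the state through sequences of measurements. The corollary shows that a quadratic cost already arises for one preparation followed by one two-outcome measurement.

\section{Appendix}
\label{sec:app}

\subsection{The fourth moment of eight eigenvalues}
\label{app:moment}

Let $a_1,\dots,a_8$ be real numbers with $\sum a_i=1$ and $\sum a_i^2=8$. The Cauchy--Schwarz inequality gives $(1-a_i)^2\le7(8-a_i^2)$, that is, $-\frac52\le a_i\le\frac{11}4$.

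If some $a_i<-\frac94$, all the other squares are less than $3$. Then $\sum a_i^4\le\frac{25}4\sum a_i^2=50$, which is less than $1831/32$.

Otherwise the polynomial
\[
F(a)=\big(a+\tfrac14\big)^2\big(a-\tfrac{11}4\big)\big(a+\tfrac94\big)
\]
is nonpositive at every $a_i$. It is monic and has no cubic term. So $\sum F(a_i)-\sum a_i^4$ is fixed by the two constraints. Evaluating it on the list $(\frac{11}4,-\frac14,\dots,-\frac14)$ gives
\[
\sum a_i^4=\frac{1831}{32}+\sum F(a_i)\le\frac{1831}{32}.
\]
In the case of equality every $a_i$ is a root of $F$. If $\frac{11}4$ occurs $s$ times and $-\frac94$ occurs $t$ times, the two constraints give $3s-2t=3$ and $s\le1$. Hence $s=1$ and $t=0$.

\subsection{Positive planes through a point}
\label{app:doily}

We prove Lemma~\ref{lem:doily}. Write $p^\perp=\{0,p\}\oplus V_0$, so that $V_0$ carries a doily. Lines through $p$ correspond to points of this doily, and planes through $p$ to its lines. \emph{Mark} the $\beta=\beta_p$ points that correspond to negative lines through $p$. A plane through $p$ can be positive only if its doily line is positive and contains no marked point.

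We use the standard model of the doily. Points are the two-element subsets of $\{1,\dots,6\}$, and lines are the partitions into three such subsets. Each of the ten divisions of $\{1,\dots,6\}$ into two triples gives a grid, formed by the nine points that meet both triples and the six lines on them. Every line lies in four grids. Every grid is a Peres--Mermin square, and so contains a negative line for any signing \cite{Mermin}. A line is \emph{hit} if it contains a marked point.

\emph{Case $\beta=0$.} Ten grids need at least three negative lines, so $g_p\le12$.

\emph{Case $\beta=1$.} Let the marked point be $12$. It hits three lines. The four grids with a triple $\{1,2,x\}$ avoid it, and each of the other twelve lines lies in exactly two of them. So at least two of these lines are negative, and $g_p\le10$.

\emph{Case $\beta=2$.} Two non-collinear points hit six lines. Two collinear points, say $12$ and $34$, hit five lines and are avoided by the grid $125|346$. In both cases $g_p\le9$.

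\emph{Case $\beta\ge3$, with a fully marked line.} That line's three points hit seven lines. Any other point lies on exactly one of these seven. So a fourth marked point hits two new lines, and a fifth hits at least one more. Thus $g_p\le8$ for $\beta=3$, $g_p\le6$ for $\beta=4$, and $g_p\le5$ for $\beta\ge5$.

\emph{Case $\beta\ge3$, with no fully marked line.} The collinearity graph on the marked points has no triangle. Any $k$ marked points spanning $e$ edges hit $3k-e$ lines, and $e\le\lfloor k^2/4\rfloor$ by Mantel's theorem. For $k=3,4,5$ they hit at least $7,8,9$ lines, as required.

Six marked points hit at least ten lines unless $e=9$, in which case their graph is $K_{3,3}$. The two sides then use disjoint sets of at least three symbols each. After relabelling they are $\{12,13,23\}$ and $\{45,46,56\}$. The six lines that they do not hit form the grid $123|456$, which contains a negative line. So $g_p\le5$ whenever $\beta\ge6$. \qed

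\subsection{The cost of deleting a row and a column}
\label{app:key}

We prove Lemma~\ref{lem:key}. Fix $U$ with $m=m(U)>120$. All operators below act on the range of $\Pi_U$. Put
\[
B=\Pi_UA\Pi_U,\qquad M=\tr B^2,\qquad\rho=\frac1m\sum_{L\in\mathcal F_U}\Pi_L .
\]
By Eq.~(\ref{A}), $\tr(B\Pi_L)=1$ for every $L\in\mathcal F_U$. Each $\Pi_L$ has rank one, so expanding the definition of $b=b(U)$ gives
\begin{equation}
\tr(\rho B)=1,\qquad b=M-2\tr(\rho B^2)+1 .
\label{bformula}
\end{equation}

Let $S$ be the set of cosets with $q(v)>0$. For such a coset, the span of $U$ and $v$ is positive. Hence $T_v\Pi_U=|U|^{-1}\sum_{u\in U}T_{v+u}$ depends only on the coset, and $\tr(BT_v\Pi_U)=1$. These operators have operator norm $1$. In the Hilbert--Schmidt product they are mutually orthogonal, with squared norm $D$. Bessel's inequality and the definition of $q$ give
\begin{equation}
\frac{|S|}D\le M,\qquad\rho=\frac1D\sum_{v+U\in S}q(v)\,T_v\Pi_U .
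\label{bessel}
\end{equation}

\paragraph{Step 1: $\tr\rho^2\le3/10$.}
Call two contexts neighbours if they meet in rank $n-1$. By Eq.~(\ref{overlap}), $\tr(\Pi_L\Pi_{L'})$ is $\frac12$ for neighbours in $\mathcal F$, and at most $\frac14$ for other distinct members.

The neighbour graph of all contexts is the dual polar graph of $W(2n-1,2)$. In it, two vertices at distance one have one common neighbour, and two at distance two have three \cite[Section~9.4]{BCN}. Let $\delta$ be the average degree of the subgraph on $\mathcal F_U$. Counting paths of length two and using convexity gives $\delta(\delta-1)\le3(m-1)$, so $\delta\le1+\sqrt{3m}$. Therefore
\[
\tr\rho^2\le\frac1m\Big(1+\frac\delta2+\frac{m-1-\delta}4\Big)\le\frac14+\frac{4+\sqrt{3m}}{4m}\le\frac3{10}.
\]

\paragraph{Step 2: $b\ge M/20$.}
Work in an eigenbasis of $B$, with eigenvalues $a_i$. Let $w_i\geq0$ be the diagonal entries of $\rho$, numbered so that $w_1$ is the largest. Step 1 gives $\sum w_i^2\le0.3$. Hence $w_1<0.55$, and $w_i<0.4$ for $i\ge2$. By Eq.~(\ref{bformula}),
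\[
b=\sum_i(1-2w_i)a_i^2+\Big(\sum_iw_ia_i\Big)^2 .
\]
Apply $(x+y)^2\ge\frac12x^2-y^2$ with $x=w_1a_1$ and $y=\sum_{i\ge2}w_ia_i$. The Cauchy--Schwarz inequality gives $y^2\le(0.3-w_1^2)\sum_{i\ge2}a_i^2$. It follows that
\[
b\ge\big(1-2w_1+\tfrac12w_1^2\big)a_1^2+\sum_{i\ge2}\big(1-2w_i+w_1^2-0.3\big)a_i^2 .
\]
The first coefficient exceeds its value $0.05125$ at $w_1=0.55$. Each of the others is at least $(1-w_i)^2-0.3>0.06$. So $b\ge M/20$.

\paragraph{Step 3: heavy and light cosets.}
Put $\tau=e^8/M$. Call a coset in $S$ \emph{heavy} if $q(v)\ge\tau$, and \emph{light} otherwise. Let $\eta\in[0,1]$ be the sum of $q(v)/D$ over the heavy cosets.

In the expansion of $\rho$ in Eq.~(\ref{bessel}), the heavy part has operator norm at most $\eta$. The light part has squared Hilbert--Schmidt norm $\sum_{\rm light}q(v)^2/D\le\tau$. So the operator norm of $\rho$ is at most $\eta+\sqrt\tau$, and Eq.~(\ref{bformula}) gives
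\begin{equation}
b\ge(1-2\eta)M-2e^4\sqrt M .
\label{loss}
\end{equation}

Heavy cosets also reduce $h$. Their contribution to it is at most $\eta\ln(1/\tau)$. By Jensen's inequality and $|S|/D\le M$, the light cosets contribute at most $(1-\eta)\ln\frac M{1-\eta}$, read as zero if $\eta=1$. Since $-(1-\eta)\ln(1-\eta)\le\eta$, we obtain
\begin{equation}
e^{h(U)}\le Me^{-7\eta}.
\label{gain}
\end{equation}

\paragraph{Step 4: comparison.}
Eq.~(\ref{gain}) and Step 2 give $e^{h(U)}\le M\le20b$, which is the first bound. For the second, note that $e^{-3.15}<\frac1{20}$.

If $\eta>0.45$, then $e^{h(U)}\le M/20\le b$.

If $\eta\le0.45$, then $e^{-7\eta}\le1-2\eta$. Indeed, this holds at both ends of $[0,0.45]$, and the exponential is convex. Eqs.~(\ref{loss}) and (\ref{gain}), together with Step 2, now give
\[
e^{h(U)}\le b+2e^4\sqrt M\le b+2e^4\sqrt{20\,b}\le b+500\sqrt b .
\]
This proves the lemma. \qed

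\end{document}
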